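\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\wh}{\widehat}
\newcommand{\Ut}{U_t(\wh{\g'})}
\newcommand{\hgt}{\on{ht}}

\begin{document}

\title{Folded $t$-characters and traces of commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frenkel, Hernandez and Reshetikhin showed that the $q\to1$ limit of the
deformed $\mathcal W$-algebra of a simple Lie algebra $\g$ is the
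quotient, obtained by folding, of a Grothendieck ring of
$\Ut$-modules, where $\g'$ is simply-laced. We give a short proof of
this theorem, including the two results of Frenkel--Mukhin type on
which it rests. Everything is deduced from one condition of
divisibility by powers of $1+A_{i,b}$. Characters satisfy this
condition because a commutator has trace zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Folded $t$-characters}
The deformed $\mathcal W$-algebra of a simple Lie algebra $\g$ depends
on two parameters $q$ and $t$ \cite{FR1}. At $t=1$ it gives the ring of
$q$-characters of $U_q(\wh\g)$. At $q=1$ it gives a commutative algebra
$\K^-_t(\g)$, defined as the joint kernel of the screening operators
$S_i^-$ on a ring of Laurent polynomials.

Write $\g$ as the fixed subalgebra of a diagram automorphism $\sigma$
of a simply-laced Lie algebra $\g'$. Frenkel, Hernandez and Reshetikhin
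\cite[Theorem 4.3]{FHR} found that $\K^-_t(\g)$ is spanned by the
$t$-characters of $\Ut$-modules in which $Y_{j,a}$ has been set equal
to $Y_{\sigma(j),a}$. This folding theorem is the starting point for
their conjectural integrable model. The algebra $\K^-_t(\g)$ has since
been studied under the name of virtual Grothendieck ring \cite{JLO},
and the folding map has been related to cluster algebras \cite{JO}. Our
aim is to give a simpler proof of the folding theorem, which is stated
in full as Theorem \ref{main}.

\subsection{Earlier proofs}
The theorem has three ingredients: the computation of
$\on{Ker}S_i^-$, the fact that $t$-characters lie in the kernels of the
screening operators, and the fact that they span the joint kernel,
both before and after folding.

In \cite{FHR} the first is obtained by adapting \cite[Proposition
5.2]{FM}, and the statements about $\g'$ are quoted from the theorem of
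Frenkel and Mukhin \cite[Theorem 5.1]{FM}. A basis of $\K^-_t(\g)$ is
constructed by the algorithm of \cite{H}, which calls for explicit
computations in types $B_2$ and $G_2$. One can avoid this algorithm by
repeating for $\g$ the induction on highest monomials of
\cite[Section 5]{FM}. This is the shortest route we know through the
existing literature, and most of its length lies in the Frenkel--Mukhin
theorem. The proof of that theorem reduces to the case of
$\wh{\mathfrak{sl}}_2$, treated separately in \cite{FR2}, by means of
refined restriction homomorphisms $\tau_J$. These are built from the
inverse of the quantum Cartan matrix, whose properties are checked type
by type \cite[Lemma 1.1 and Section 3]{FM}. The recent interpretation
of the screening operators as a Lie algebra action \cite{FH} takes the
Frenkel--Mukhin theorem as an input.

\subsection{Cancellation of poles}
We use none of these results. Consider the monomials $mA_{i,b}^k$,
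$k\in\Z$, in the $t$-character of a module, and let $P(x)$ be the
generating function of their multiplicities. The corresponding
eigenvalues of the Cartan current $\phi_i(w)$ all have a pole of the
same order $p$ at $w=b^{-1}$. Their sum has no pole, because its polar
part is the trace of a commutator. This says exactly that
\begin{equation}\label{idea}
(1+x)^p \quad\text{divides}\quad P(x).
\end{equation}
Elements of $\on{Ker}S_i^-$ satisfy the same condition. The condition
forces a non-zero element to contain a dominant monomial, since the
multiplicity of a root of a polynomial is at most its degree. A single
triangularity argument then gives all parts of the theorem.

Thus the restriction homomorphisms, the inverse Cartan matrix, the
separate treatment of ranks one and two, and the algorithm all
disappear. We quote only what is needed to state the theorem: the
Drinfeld relations, the classification of simple modules, and the fact
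that the $t$-character is a ring homomorphism.

Several ideas in the proof come from earlier work. The elimination of
dominant monomials in Proposition \ref{basis} follows \cite[Section
5]{FM}. Lemma \ref{shift} is due to Mukhin and Young \cite{MY,Y}; we
include a proof. Cancellation of poles between $m$ and $mA_{i,b}^{-1}$
is familiar, for eigenvalues of transfer-matrices, from the analytic
Bethe Ansatz \cite[Section 6]{FR2}. Conditions of the form \eqref{idea}
describe the Laurent polynomials that remain Laurent after a cluster
mutation \cite[Section 4]{BFZ}. We have not found elsewhere the trace
argument of Proposition \ref{trace}, or the use of \eqref{idea} to
prove the theorem.

\subsection{Plan of the paper}
Section \ref{setup} contains the definitions and the statement. In
Section \ref{kernels} we study the divisibility condition and compute
$\on{Ker}S_i^-$. In Section \ref{traces} we verify the condition for
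$t$-characters. The theorem is deduced in Section \ref{folding}.

\section{Notation and setup}\label{setup}

Throughout, $t\in\C^\times$ is not a root of unity, and
$[n]=(t^n-t^{-n})/(t-t^{-1})$.

\subsection{Monomials and screening operators}\label{mon}
Let $\g$ be a simple Lie algebra with Cartan matrix
$C_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$, $i,j\in I$. Put
$$
\Y(\g)=\C[Y_{i,a}^{\pm1}]_{i\in I,\,a\in t^\Z}\ \subset\
\wh\Y(\g)=\C[Y_{i,a}^{\pm1}]_{i\in I,\,a\in\C^\times}.
$$
Our $Y_{i,t^n}$ is the variable $Y_i(zt^n)$ of \cite{FHR}. We write
$u_{i,a}(m)$ for the exponent of $Y_{i,a}$ in a monomial $m$. For
$J\subset I$, we call $m$ {\em $J$-dominant} if $u_{i,a}(m)\geq0$ for
all $i\in J$ and all $a$, and {\em dominant} if this holds with $J=I$.
Set
$$
A_{i,b}=Y_{i,bt^{-1}}Y_{i,bt}\prod_{j\neq i}Y_{j,b}^{C_{ji}},
\qquad
\theta_{i,a}=Y_{i,a}\frac{\partial}{\partial Y_{i,a}}.
$$
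Consider the $\Y(\g)$-module with generators $S_{i,a}$, $a\in t^\Z$,
and relations $S_{i,bt}=A_{i,b}S_{i,bt^{-1}}$, $b\in t^\Z$. The
screening operator $S_i^-$ is the derivation from $\Y(\g)$ to this
module given by
$$
S_i^-f=\sum_{a\in t^\Z}\theta_{i,a}(f)\,S_{i,a},
$$
and $\K^-_t(\g)=\bigcap_{i\in I}\on{Ker}S_i^-$. We also need the
subalgebras
$$
\K_i(\g)=\C\big[\,Y_{j,a}^{\pm1},\ Y_{i,a}(1+A_{i,at}^{-1})\,\big]_{j\neq
i,\ a\in t^\Z}\ \subset\ \Y(\g).
$$

\subsection{The simply-laced Lie algebra}
If $\g$ is of type $B_\ell$, $C_\ell$, $F_4$ or $G_2$, let $\g'$ be of
type $D_{\ell+1}$, $A_{2\ell-1}$, $E_6$ or $D_4$ respectively, and let
$\sigma$ be a diagram automorphism with $(\g')^\sigma=\g$. If $\g$ is
simply-laced, take $\g'=\g$ and $\sigma=1$. The notation of Section
\ref{mon} applies to $\g'$, with index set $I'$ and Cartan matrix $C'$.
We regard $I$ as the set of $\sigma$-orbits in $I'$, so that
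$C_{ki}=\sum_{l\in k}C'_{lj}$ for any $j\in i$. Hence the algebra
homomorphism
$$
\pi:\Y(\g')\to\Y(\g),\qquad Y_{j,a}\mapsto Y_{i,a}\quad(j\in i),
$$
satisfies
\begin{equation}\label{piA}
\pi(A_{j,b})=A_{i,b}\qquad(j\in i).
\end{equation}

Define the {\em height} of monomials for $\g'$ by additivity and
$\hgt(Y_{j,a})=\langle\omega_j,2\rho^\vee\rangle$, where $2\rho^\vee$
is the sum of the positive coroots of $\g'$. Then $\hgt(Y_{j,a})$ is a
positive integer and $\hgt(A_{j,b})=2$. Being $\sigma$-invariant, the
height descends along $\pi$ to the monomials of $\Y(\g)$.

\subsection{Reminder on representations}\label{reminder}
All $\Ut$-modules are finite-dimensional and of type 1. We follow the
conventions of \cite[Sections 1 and 2]{FM}. The Drinfeld generators
$k_j$, $h_{j,r}$ ($j\in I'$, $r>0$) commute and are collected in the
series
$$
\phi_j(w)=k_j\exp\Big((t-t^{-1})\sum_{r>0}h_{j,r}w^r\Big).
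$$
Of their relations with the generators $x^\pm_{i,n}$ ($i\in I'$,
$n\in\Z$) we need the following, valid on every module:
\begin{gather}
k_jx^\pm_{i,n}k_j^{-1}=t^{\pm C'_{ji}}x^\pm_{i,n},\qquad
[h_{j,r},x^\pm_{i,n}]=\pm\frac{[rC'_{ji}]}{r}\,x^\pm_{i,n+r},
\label{hx}\\
\phi_i(w)=k_i^{-1}+(t-t^{-1})\sum_{n\geq0}w^n\,[x^+_{i,n},x^-_{i,0}].
\label{xx}
\end{gather}

For a module $V$ and a monomial $m\in\wh\Y(\g')$, let $V_m$ be the
joint generalized eigenspace on which $k_j$ and $h_{j,r}$ have the
eigenvalues
\begin{equation}\label{eig}
t^{\sum_au_{j,a}(m)}\qquad\text{and}\qquad
\frac{[r]}{r}\sum_au_{j,a}(m)\,a^r .
\end{equation}
These numbers determine $m$. The eigenvalue of $\phi_j(w)$ on $V_m$ is
the expansion at $w=0$ of
\begin{equation}\label{gamma}
\gamma_{j,m}(w)=\prod_a\Big(\frac{t-aw}{1-atw}\Big)^{u_{j,a}(m)}.
\end{equation}
We recall two standard facts.

\begin{itemize}
\item[(a)] (\cite{CP}; see \cite[Theorem 1.3]{FM}.) The simple modules
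$L(m)$ are parametrized by the dominant monomials $m\in\wh\Y(\g')$.
There is a non-zero $v\in L(m)_m$ such that $L(m)$ is spanned by the
vectors $x^-_{j_1,n_1}\cdots x^-_{j_s,n_s}v$, $s\geq0$.

\item[(b)] (\cite{FR2}; see \cite[Section 2]{FM}.) Every module is the
direct sum of its subspaces $V_m$, and the {\em $t$-character}
$\chi_t(V)=\sum_m\dim(V_m)\,m$ defines a ring homomorphism from the
Grothendieck ring to $\wh\Y(\g')$.
\end{itemize}

Let $\on{Rep}_z\Ut$ be the span, in the complexified Grothendieck ring,
of the classes of the $L(m)$ with $m\in\Y(\g')$. These are the simple
modules whose Drinfeld polynomials have all roots in $t^\Z$.

\subsection{The folding theorem}

\begin{thm}[{\cite[Theorem 4.3]{FHR}}]\label{main}\hfill
\begin{enumerate}
\item We have $\K_t^-(\g)=\bigcap_{i\in I}\K_i(\g)$.
\item The map $\chi_t$ is an algebra isomorphism from $\on{Rep}_z\Ut$
onto $\bigcap_{j\in I'}\K_j(\g')$.
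\item The map $\pi$ sends $\bigcap_{j\in I'}\K_j(\g')$ onto
$\bigcap_{i\in I}\K_i(\g)$.
\end{enumerate}
Thus there is a commutative diagram of algebra homomorphisms, with
surjective vertical arrows,
$$
\begin{CD}
\on{Rep}_z\Ut @>{\sim}>> \bigcap_{j\in I'}\K_j(\g')\\
@V{\pi\circ\chi_t}VV @VV{\pi}V\\
\K^-_t(\g) @>{\sim}>> \bigcap_{i\in I}\K_i(\g).
\end{CD}
$$
\end{thm}

\section{Kernels of the screening operators}\label{kernels}

In this section $\g$ is an arbitrary simple Lie algebra, so the results
apply to $\g'$ as well.

\subsection{The divisibility condition}
Fix $i\in I$ and $b\in\C^\times$, and grade $\wh\Y(\g)$ by
$$
\deg_{i,b}(m)=u_{i,bt^{-1}}(m)-u_{i,bt}(m).
$$
The monomial $A_{i,b}$ has degree zero. Given $f\in\wh\Y(\g)$ and a
monomial $m$, put $P_m(x)=\sum_{k\in\Z}c_kx^k$, where $c_k$ is the
coefficient of $mA_{i,b}^k$ in $f$.

\begin{defn}
The element $f$ is {\em $(i,b)$-regular} if, for every $m$, the Laurent
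polynomial $P_m$ vanishes at $x=-1$ to order at least $\deg_{i,b}(m)$.
For $J\subset I$, an element of $\Y(\g)$ is {\em $J$-regular} if it is
$(i,b)$-regular for all $i\in J$ and $b\in t^\Z$.
\end{defn}

Equivalently, $f$ is $(i,b)$-regular if for every $p>0$ its component
$f_p$ of degree $p$ is divisible by $(1+A_{i,b})^p$. This condition is
linear in $f$.

\begin{lem}\label{ker}
Every $f\in\on{Ker}S_i^-$ is $\{i\}$-regular.
\end{lem}

\begin{proof}
Fix $b\in t^\Z$ and write $A=A_{i,b}$, $\theta=\theta_{i,bt}$. Define
monomials $s_a$, $a\in bt^{2\Z+1}$, by $s_{bt^{-1}}=1$ and
$s_{ct}=A_{i,c}s_{ct^{-1}}$. The substitution sending these $S_{i,a}$
to $s_a$, and the others to zero, respects the relations. It gives
$\sum_as_a\theta_{i,a}(f)=0$.

The degree of $A_{i,c}$ is $1$ for $c=bt^{-2}$, $-1$ for $c=bt^2$, and
$0$ otherwise. So apart from $s_{bt^{-1}}=1$ and $s_{bt}=A$, all the
$s_a$ have degree $-1$. Hence the derivation $\delta=\sum_{a\neq
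bt^{\pm1}}s_a\theta_{i,a}$ lowers the degree by one; it also kills $A$.
Since $\theta_{i,bt^{-1}}=p+\theta$ in degree $p$, our equation reads
$$
p\,f_p+(1+A)\,\theta(f_p)=-\delta(f_{p+1}).
$$
We use descending induction on $p>0$, noting that $f_p=0$ for large
$p$. By the induction hypothesis the right side is divisible by
$(1+A)^{p+1}$. Suppose that $f_p=(1+A)^rg$ with $0\leq r<p$. As
$\theta(A)=A$, the left side is congruent to $(p-r)(1+A)^rg$ modulo
$(1+A)^{r+1}$. So $1+A$ divides $g$. Repeating this, we find that
$(1+A)^p$ divides $f_p$.
\end{proof}

\subsection{Dominant monomials}

\begin{lem}\label{dom}
A non-zero $J$-regular element $f$ contains a $J$-dominant monomial.
\end{lem}

\begin{proof}
Order the variables $Y_{j,t^n}$ by increasing $n$, breaking ties
arbitrarily. Compare two monomials by the exponent of the first
variable at which they differ, and let $m$ be the largest monomial of
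$f$. Fix $i\in J$. Let $M_a$ be the set of monomials of $f$ which agree
with $m$ in all variables preceding $Y_{i,a}$. Since $m\in M_a$, it is
enough to prove that $u_{i,a}\geq0$ on $M_a$ for every $a=t^n$. This is
clear for $n\ll0$.

Assume it for $a=bt^{-1}$. Take $m'\in M_{bt}$, and put
$N=u_{i,bt^{-1}}(m')=u_{i,bt^{-1}}(m)$. The first variable of $A_{i,b}$
is $Y_{i,bt^{-1}}$. So if $m'A_{i,b}^k$ occurs in $f$, it lies in
$M_{bt^{-1}}$. Its exponent $N+k$ of $Y_{i,bt^{-1}}$ is then at least
$0$ by assumption, and at most $N$ by the choice of $m$. Thus $P_{m'}$
is a non-zero polynomial in $x^{-1}$ of degree at most $N$. It vanishes
at $-1$ to order at least $N-u_{i,bt}(m')$, and therefore
$u_{i,bt}(m')\geq0$.
\end{proof}

\begin{prop}\label{basis}
Let $\nu$ be a homomorphism from the group of monomials of $\Y(\g)$ to
$\Z$ which is non-negative on $J$-dominant monomials. Suppose that for
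each $J$-dominant $m$ we are given a $J$-regular element
$$
E(m)=m+(\text{a combination of monomials $m'$ with $\nu(m')<\nu(m)$}).
$$
Then the $E(m)$ form a basis of the space of $J$-regular elements.
\end{prop}

\begin{proof}
They are linearly independent by triangularity. Given a $J$-regular
element, subtract multiples of the $E(m)$ to remove those of its
$J$-dominant monomials on which $\nu$ is largest, and repeat. The
largest value decreases and is non-negative, so after finitely many
steps no $J$-dominant monomial is left. The remainder is $J$-regular,
hence zero by Lemma \ref{dom}.
\end{proof}

\begin{cor}\label{equal}
Both $\K_i(\g)$ and $\on{Ker}S_i^-$ coincide with the space of
$\{i\}$-regular elements.
\end{cor}

\begin{proof}
The derivation $S_i^-$ kills $Y_{j,a}^{\pm1}$ for $j\neq i$, and it
sends $Y_{i,a}(1+A_{i,at}^{-1})$ to
$Y_{i,a}(S_{i,a}-A_{i,at}^{-1}S_{i,at^2})=0$. So
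$\K_i(\g)\subset\on{Ker}S_i^-$, and the latter consists of
$\{i\}$-regular elements by Lemma \ref{ker}. By Proposition \ref{basis}
with $J=\{i\}$ and $\nu=\sum_au_{i,a}$, the $\{i\}$-regular elements
are spanned by
$$
E(m)=m\prod_a(1+A_{i,at}^{-1})^{u_{i,a}(m)}\in\K_i(\g),
$$
where $m$ runs over the $\{i\}$-dominant monomials.
\end{proof}

\section{Traces and $t$-characters}\label{traces}

In this section we show that the $t$-characters of $\Ut$-modules are
regular.

\subsection{An example}
For $\g'=\mathfrak{sl}_2$, the two-dimensional module $L(Y_{1,1})$ has
$t$-character $Y_{1,1}+Y_{1,t^2}^{-1}=Y_{1,t^2}^{-1}(1+A_{1,t})$. Both
eigenvalues of $\phi_1(w)$ have a simple pole at $w=t^{-1}$, while
their sum
$$
\frac{t-w}{1-tw}+\frac{t^{-1}-t^2w}{1-tw}=t+t^{-1}
$$
has none. We will see that this cancellation takes place along every
string $\{mA_{i,b}^k\}_{k\in\Z}$ in every module.

\subsection{General case}
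Fix a module $V$ and $i\in I'$. Let $X^\pm\subset\on{End}V$ be the span
of the $x^\pm_{i,n}$, $n\in\Z$. By \eqref{hx}, the operator
$D_\pm=\pm[2]^{-1}\on{ad}h_{i,1}$ sends $x^\pm_{i,n}$ to
$x^\pm_{i,n+1}$. It is therefore invertible on the finite-dimensional
space $X^\pm$. Let $X^\pm=\bigoplus_{b\in\C^\times}X^\pm_b$ be the
decomposition into its generalized eigenspaces.

\begin{lem}[\cite{MY,Y}]\label{shift}
We have $X_b^\pm V_m\subset V_{mA_{i,b}^{\pm1}}$.
\end{lem}

\begin{proof}
On $X^\pm$ we have $\on{ad}h_{j,r}=\pm\frac1r[rC'_{ji}]D_\pm^r$. So
$\on{ad}h_{j,r}$ preserves $X_b^\pm$ and has there the single
eigenvalue $\pm\frac1r[rC'_{ji}]b^r$. Conjugation by $k_j$ acts by the
scalar $t^{\pm C'_{ji}}$. These are the numbers \eqref{eig} for the
monomial $A_{i,b}^{\pm1}$. Under the map $X_b^\pm\otimes V_m\to V$ the
eigenvalues of $h_{j,r}$ add and those of $k_j$ multiply.
\end{proof}

\begin{prop}\label{trace}
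The element $\chi_t(V)$ is $(i,b)$-regular for all $i\in I'$ and
$b\in\C^\times$.
\end{prop}

\begin{proof}
Fix a monomial $m$ and write $A=A_{i,b}$. Let $e$ be the projection of
$V$ onto $\bigoplus_kV_{mA^k}$ along the other subspaces $V_{m'}$. By
\eqref{xx} and the identity $\on{Tr}(e[x,y])=\on{Tr}([e,x]y)$,
$$
\on{Tr}\big(e\,\phi_i(w)\big)=\on{Tr}(e\,k_i^{-1})+(t-t^{-1})
\on{Tr}\Big(\big[e,(1-wD_+)^{-1}x^+_{i,0}\big]\,x^-_{i,0}\Big).
$$
By Lemma \ref{shift}, $e$ commutes with $X_b^+$, so the component of
$x^+_{i,0}$ in $X_b^+$ contributes nothing. On $X_c^+$ with $c\neq b$
the operator $1-b^{-1}D_+$ is invertible. Hence the trace is a rational
function of $w$ with no pole at $w=b^{-1}$.

Computing the same trace from the eigenvalues, we get
$$
\sum_k\dim(V_{mA^k})\,\gamma_{i,mA^k}(w)
=\gamma_{i,m}(w)\,P_m\big(\gamma_{i,A}(w)\big),
\qquad
\gamma_{i,A}(w)=\frac{t^2-bw}{1-t^2bw}.
$$
By \eqref{gamma}, the order of $\gamma_{i,m}$ at $w=b^{-1}$ is
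$-\deg_{i,b}(m)$. As $t^4\neq1$, the function $\gamma_{i,A}$ is an
invertible M\"obius transformation, and it takes $b^{-1}$ to $-1$. So
$P_m$ vanishes at $-1$ to order at least $\deg_{i,b}(m)$.
\end{proof}

\subsection{Spectral parameters}
It remains to check that we do not leave the lattice $t^\Z$.

\begin{cor}\label{simple}
For a dominant monomial $m\in\Y(\g')$, the element $\chi_t(L(m))$ lies
in $\Y(\g')$, is $I'$-regular, and equals $m$ plus monomials of smaller
height.
\end{cor}

\begin{proof}
By Section \ref{reminder}(a) and Lemma \ref{shift}, $\chi_t(L(m))$ is
the sum of $m$ and of monomials $mA_{j_1,c_1}^{-1}\cdots
A_{j_s,c_s}^{-1}$ with $s\geq1$. These have smaller height. Fix one
such expression for each of them. In view of Proposition \ref{trace},
we only have to show that all the parameters $c_l$ lie in $t^\Z$.

If not, choose a monomial $m'$ whose expression has a factor
$A_{j,c}^{-1}$ with $c\notin t^\Z$, in such a way that no parameter
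$ct^{-k}$, $k>0$, appears in any of the finitely many expressions. Put
$b=ct^{-2}$. Then $u_{j,bt}(m')<0$, while $Y_{j,bt^{-1}}$ does not
occur in $\chi_t(L(m))$ at all. So $\deg_{j,b}(m')>0$, and the
polynomial $P_{m'}$ for $(j,b)$ is a non-zero constant. This
contradicts Proposition \ref{trace}.
\end{proof}

\section{Folding}\label{folding}

We now put the results of the last two sections together.

\begin{proof}[Proof of Theorem \ref{main}]
(1) This follows from Corollary \ref{equal}, which also identifies
$\K^-_t(\g)$ with the space of $I$-regular elements. The same holds for
$\g'$.

(2) By Corollary \ref{simple}, we may apply Proposition \ref{basis} to
$\g'$ with $J=I'$, $\nu=\hgt$ and $E(m)=\chi_t(L(m))$. Thus $\chi_t$
takes a basis of $\on{Rep}_z\Ut$ to a basis of
$\K^-_t(\g')=\bigcap_j\K_j(\g')$. Corollary \ref{simple} also shows
that the class of a module $V$ lies in $\on{Rep}_z\Ut$ if and only if
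$\chi_t(V)\in\Y(\g')$. Since $\chi_t$ is multiplicative,
$\on{Rep}_z\Ut$ is a subalgebra and $\chi_t$ is an algebra isomorphism.

(3) For $j\in i$, formula \eqref{piA} shows that $fS_{j,a}\mapsto
\pi(f)S_{i,a}$ is a well-defined map $\pi_j$ from the target of $S_j^-$
to that of $S_i^-$. By the chain rule,
$$
S_i^-\circ\pi=\sum_{j\in i}\pi_j\circ S_j^-.
$$
Hence $\pi(\K^-_t(\g'))\subset\K^-_t(\g)$. For each dominant monomial
$m\in\Y(\g)$, choose a dominant monomial $m'\in\Y(\g')$ with
$\pi(m')=m$, and put $E(m)=\pi(\chi_t(L(m')))$. This element lies in
$\K^-_t(\g)$, so it is $I$-regular. It equals $m$ plus monomials of
smaller height, because $\pi$ preserves heights. By Proposition
\ref{basis}, the $E(m)$ span $\K^-_t(\g)$. So
$\pi(\K^-_t(\g'))=\K^-_t(\g)$, which by (1) is the assertion.
\end{proof}

\begin{rem}
All the elements $E(m)$ used above have integer coefficients, and the
elimination in Proposition \ref{basis} involves no division. So the
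theorem also holds over $\Z$.\qed
\end{rem}

\begin{rem}
The basis of \cite[Proposition 3.3]{FHR} is obtained at the same time.
Start from $E(m)$ in part (3), and eliminate its dominant monomials of
smaller height. The result is an element $F(m)\in\K^-_t(\g)$ whose only
dominant monomial is $m$, with coefficient $1$. It is a finite sum by
construction, and it is unique by Lemma \ref{dom}.\qed
\end{rem}

\end{document}
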